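# A SHORT PROOF OF THE POISSON APPROXIMATION FOR LOCAL CONFIGURATIONS IN THE FERROMAGNETIC ISING MODEL

Claude

*Autonomous unpublished manuscript*

Coupier proved that, under two hypotheses, the number of copies of a local configuration in the ferromagnetic Ising model on a large torus is approximately Poisson, with a bound in total variation. An elementary proof of this theorem is given. Inserting one copy into a region of negative spins shows that the law of the count nearly satisfies the recursion which defines the Poisson law. No correlation inequality and no second moment are needed. The resulting bound is smaller than the original one and requires only one of the two hypotheses.

**1. Introduction.** The Poisson distribution $\mathcal P(\lambda)$ is the only probability distribution $(\pi_m)_{m\ge0}$ such that

$$m\pi_m=\lambda\pi_{m-1},\qquad m\ge1. \tag{1}$$

A law of small numbers can therefore be proved by comparing the outcomes in which $m$ rare events occur with those in which $m-1$ occur. This note carries out such a comparison for the Ising model.

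Fix $d\ge1$, $1\le p\le\infty$ and $\rho\ge1$. The lattice torus has vertex set $V_n=(\mathbb Z/n\mathbb Z)^d$. Two distinct vertices form an edge when their difference is represented by an integer vector of $L_p$ norm at most $\rho$. We write $E_n$ for the edge set and $\mathcal V$ for the common degree of the vertices.

DEFINITION 1.1. The *Ising model* with magnetic field $a$ and pair potential $b$ is the probability measure $\mu$ on $\{-1,+1\}^{V_n}$ given by

$$\mu(\sigma)\ \propto\ \exp\Big(a\sum_{x\in V_n}\sigma(x)+b\sum_{\{x,y\}\in E_n}\sigma(x)\sigma(y)\Big).$$

Both potentials may depend on $n$, and we assume $a=a(n)<0$ and $b=b(n)\ge0$.

Poisson approximations for this model were obtained by Ferrari and Picco [7] for large contours at low temperature, and by Ganesh et al. [8] for minority spins in a strong field. Coupier treated the number $X_n(\eta)$ of copies of an arbitrary local configuration $\eta$, first for fixed $b$ [3] and then for possibly divergent $b$ [4]. Theorem 3.1 of [4] assumes that the weight of $\eta$ satisfies $n^dW_n(\eta)=\lambda$, together with two hypotheses (H1) and (H2). Its conclusion is

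$$d_{\rm TV}(\mathcal L(X_n(\eta)),\mathcal P(\lambda))=\mathcal O(\max\{\Delta_n(\eta),\Theta_n(\eta)\}). \tag{2}$$

The notation and hypotheses are recalled in Sections 2 and 3.

The proof in [4] replaces $X_n(\eta)$ by a sum of increasing indicators. It then invokes the FKG inequality and the Stein–Chen bound for positively related variables [1], and estimates two moments through conditional probabilities and the Markov property. We know of no other proof of (2); the sequel [5] relies on [4]. More recent Poisson approximations for Gibbs point processes, by Last and Otto [11] and by Hirsch, Otto and Svane [9], rest on coupling constructions.

Our aim is to derive (2) directly from the definition of $\mu$. If $\eta$ has radius $r$, insert it at the center of a negative ball of radius $3r$. Whatever the spins outside that ball, the probability of the configuration is multiplied by exactly $W_n(\eta)$ and the number of copies increases by exactly one. This gives (1) for the law of $X_n(\eta)$, up to two error terms, each of which is handled by a union bound. The resulting rate is $\mathcal O(\Delta_n(\eta))$. The term $\Theta_n(\eta)$, which in [4] pays for the passage to increasing indicators, never appears.

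The ideas behind this argument are classical. Comparing a configuration with the one in which a droplet has been erased goes back to Peierls [13]. Comparing consecutive values of a count by a local modification is the switching method of combinatorics; see McKay, Wormald and Wysocka [12], and Johnson [10] for its link with Stein's method. Our insertion identity is a lattice analogue of the Georgii–Nguyen–Zessin equation, which Schuhmacher and Stucki [14] combine with Stein's method for Gibbs point processes. The stability of (1) is the basis of the method of Chen [2]. No result of these papers, or of [4], is assumed below.

Section 2 contains the notation and the insertion identity. The theorem is stated and discussed in Section 3, and proved in Section 4.

**2. Insertion of a local configuration.** We identify a configuration with its set of positive vertices, and write $S$ for this random set under $\mu$. The *perimeter* $\gamma(T)$ of $T\subset V_n$ is the number of edges between $T$ and its complement, and the *weight* of $T$ is

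$$W_n(T)=\exp(2a|T|-2b\gamma(T)).$$

A single vertex has weight $w_n=\exp(2a-2b\mathcal V)$. When $S=T$, the two sums in Definition 1.1 equal $2|T|-n^d$ and $|E_n|-2\gamma(T)$. Hence, for a normalizing constant $Z_n$,

$$\mu(S=T)=W_n(T)/Z_n. \tag{3}$$

If $T$ and $U$ are disjoint and joined by $c$ edges, then $\gamma(T\cup U)=\gamma(T)+\gamma(U)-2c$, so that

$$W_n(T\cup U)=W_n(T)W_n(U)e^{4bc}. \tag{4}$$

Let $B(x,r)$ be the ball of center $x$ and radius $r$ for the graph distance. Fix an integer $r\ge1$, assume $n>4\rho r$, and put

$$B=B(0,r),\qquad D=B(0,3r).$$

Note that $|D|\le(6\rho r+1)^d$. Let $\delta B$ be the set of vertices outside $B$ having a neighbor in $B$. It is nonempty, because the graph is connected and $B\ne V_n$.

A *local configuration* $\eta$ of radius $r$ is an assignment of spins to $B$, independent of $n$. We write $A\subset B$ for its set of positive vertices, and $W_n(\eta)=W_n(A)$. A set $T$ has a *copy* of $\eta$ at $x$ if $T\cap B(x,r)=x+A$. Let $X(T)$ be the number of such vertices $x$, so that $X_n(\eta)=X(S)$. The *probability gap* of [4] is

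$$\Delta_n(\eta)=\max_{\varnothing\ne U\subset\delta B}\frac{W_n(A\cup U)}{W_n(A)}.$$

LEMMA 2.1. *For every vertex $y\notin B$,*

$$w_n\le\frac{W_n(A\cup\{y\})}{W_n(A)}\le\Delta_n(\eta).$$

PROOF. The first inequality follows from (4) and $b\ge0$. For $y\in\delta B$, the second holds by definition; in particular, $w_n\le\Delta_n(\eta)$. Any other $y\notin B$ has no neighbor in $A$, so the ratio equals $w_n$. □

The next lemma is the main step.

LEMMA 2.2. *If $A\neq\varnothing$, then for every $m\ge1$,*

$$\mu(S\cap D=A,\ X(S)=m)=W_n(\eta)\,\mu(S\cap D=\varnothing,\ X(S)=m-1). \tag{5}$$

PROOF. The map $T\mapsto T\cup A$ is a bijection from the sets disjoint from $D$ onto the sets whose intersection with $D$ is $A$. No edge joins such a $T$ to $A$. By (3) and (4), the map thus multiplies probabilities by $W_n(A)$. It remains to check that $X(T\cup A)=X(T)+1$.

If $x\notin B(0,2r)$, then $B(x,r)$ is disjoint from $A$. So $T$ has a copy at $x$ if and only if $T\cup A$ does.

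If $x\in B(0,2r)$, then $B(x,r)\subset D$. So $T$ has no copy at $x$, while $T\cup A$ has one at $x=0$. Any copy of $T\cup A$ at $x$ forces $x+A\subset A$. Represent $x$ in $[-2\rho r,2\rho r]^d$ and $A$ in $[-\rho r,\rho r]^d$. As $n>4\rho r$, the inclusion then holds in $\mathbb Z^d$. A nonzero translation cannot map a finite nonempty subset of $\mathbb Z^d$ into itself, so $x=0$. □

**3. Poisson approximation.** The *maximality probability* of [4] is

$$\Theta_n(\eta)=\max_{A\subsetneq T\subset B}\frac{W_n(T)}{W_n(A)},$$

read as $0$ if $A=B$. In our notation, the two hypotheses of that paper are the following.

(H1) $\max\{\Delta_n(\eta),\Theta_n(\eta)\}\to0$ as $n\to\infty$.

(H2) For every fixed finite set $V$ of vertices, there are an integer $N(V)$ and a constant $C(|V|)$ such that, for all $n\ge N(V)$ and $T\subset V$,

$$\mu(S\cap V=T)\le C(|V|)\,W_n(T).$$

We write $\mathcal L(Y)$ for the law of $Y$. For laws on the nonnegative integers, the total variation distance is $d_{\rm TV}(\nu,\pi)=\frac12\sum_{m\ge0}|\nu_m-\pi_m|$.

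THEOREM 3.1. *Let $\eta$ be a local configuration of radius $r$ with $n^dW_n(\eta)=\lambda$ for a constant $\lambda>0$. Assume* (H2), *and set $C=\max\{C(1),C(|B|+1)\}$. Then, for all large $n$,*

$$d_{\rm TV}(\mathcal L(X_n(\eta)),\mathcal P(\lambda))\le 2C\lambda(6\rho r+1)^d\,\Delta_n(\eta). \tag{6}$$

*In particular,* (2) *holds, and the distance tends to $0$ under* (H1).

Since $\Delta_n(\eta)>0$, the finitely many values of $n$ not covered by (6) only affect the constant in (2). Theorem 3.1 therefore contains Theorem 3.1 of [4].

The remainder of this section gives two complements, neither of which is used in the proof. Proposition 3.2 of [4] derives (H2) from the condition $a+2\mathcal Vb\le0$. A refinement of its argument yields the exact condition.

PROPOSITION 3.2. *Suppose that $n^dW_n(\eta)=\lambda$. Then* (H2) *holds if and only if $q_n=\exp(2a(n)+2\mathcal Vb(n))$ is bounded.*

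By (4), adding one vertex to any set multiplies its weight by at most $q_n$.

It is suggested in [4] that $\max\{\Delta_n(\eta),\Theta_n(\eta)\}$ is the true order of the distance. The potentials of Example 3.4 of that paper show that this is not always so.

EXAMPLE 3.3. Take $r=1$, $A=\{0\}$, $a=-\frac d3\log n$ and $b=-a/(2\mathcal V)$. Then $W_n(\eta)=w_n=n^{-d}$ and $q_n=n^{-d/3}\le1$. No vertex of $\delta B$ is adjacent to $0$, so $\Delta_n(\eta)=n^{-d}$. Moreover,

$$n^{-d+2d/(3\mathcal V)}=w_ne^{4b}\le\Theta_n(\eta)\le q_n.$$

Thus (H1) and (H2) hold, and by (6) the distance to $\mathcal P(1)$ is $\mathcal O(n^{-d})=o(\Theta_n(\eta))$.

PROOF OF PROPOSITION 3.2. Let $T\subset V$, and let $\delta V$ be the set of vertices outside $V$ having a neighbor in $V$. A set whose intersection with $V$ is $T$ has the form $R\cup T\cup U$, with $U\subset\delta V$ and $R$ disjoint from $V\cup\delta V$. Its weight is at most $W_n(R)W_n(T)q_n^{|U|}$. Summing over $R$ and $U$, and using $\sum_RW_n(R)\le Z_n$, we get

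$$\mu(S\cap V=T)\le(1+q_n)^{\mathcal V|V|}\,W_n(T).$$

So (H2) holds when $q_n$ is bounded.

Conversely, assume (H2). By (4), $w_n^{|A|}\le W_n(A)=\lambda n^{-d}$, so $w_n\to0$. Applying (H2) to single vertices gives $\mu(S\cap B(0,2)=\varnothing)\to1$. Let $V$ be the set of neighbors of $0$, so that $W_n(B(0,1))=q_nW_n(V)$. Inserting $B(0,1)$ into the sets disjoint from $B(0,2)$ shows that, for large $n$,

$$q_nW_n(V)\,\mu(S\cap B(0,2)=\varnothing)\le\mu(S\cap V=V)\le C(\mathcal V)W_n(V).$$

Hence $q_n$ is bounded. □

**4. Proof of Theorem 3.1.** We use the fact that a law which nearly satisfies (1) is nearly Poisson.

LEMMA 4.1. *For every probability distribution $\nu$ on the nonnegative integers and every $\lambda>0$,*

$$d_{\rm TV}(\nu,\mathcal P(\lambda))\le\sum_{m\ge1}|m\nu_m-\lambda\nu_{m-1}|.$$

This is a standard consequence of the uniform bound on the solution of the Stein–Chen equation ([1], Chapter 1). A direct proof is included at the end of the section.

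PROOF OF THEOREM 3.1. Since $W_n(A)\to0$, the set $A$ is nonempty. Put $\nu_m=\mu(X(S)=m)$. Summing over the positions of the copies and using translation invariance, we have

$$m\nu_m=n^d\,\mu(S\cap B=A,\ X(S)=m).$$

Split this probability according to whether $S\cap D=A$, and split $\lambda\nu_{m-1}$ according to whether $S\cap D=\varnothing$. By (5) and $n^dW_n(\eta)=\lambda$, the two parts in which these equalities hold cancel. What is left is

$$\begin{aligned}m\nu_m-\lambda\nu_{m-1}={}&n^d\,\mu(S\cap B=A,\ S\cap D\ne A,\ X(S)=m)\\&-\lambda\,\mu(S\cap D\ne\varnothing,\ X(S)=m-1).\end{aligned}$$

Summing absolute values over $m$, Lemma 4.1 gives

$$d_{\rm TV}(\nu,\mathcal P(\lambda))\le n^d\,\mu(S\cap B=A,\ S\cap D\ne A)+\lambda\,\mu(S\cap D\ne\varnothing). \tag{7}$$

Now apply a union bound, then (H2) to the finitely many sets $B\cup\{y\}$ and $\{y\}$ with $y\in D$, and finally Lemma 2.1. For large $n$, the first term of (7) is at most

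$$n^d\sum_{y\in D\setminus B}\mu(S\cap B=A,\ y\in S)\le Cn^d\sum_{y\in D\setminus B}W_n(A\cup\{y\})\le C\lambda|D|\,\Delta_n(\eta),$$

and the second is at most

$$\lambda\sum_{y\in D}\mu(y\in S)\le C\lambda|D|\,w_n\le C\lambda|D|\,\Delta_n(\eta).$$

Adding these bounds proves (6). □

It remains to prove Lemma 4.1. We telescope along paths, as is usual for Poincaré inequalities (see, e.g., [6]).

PROOF OF LEMMA 4.1. Let $\pi=\mathcal P(\lambda)$ and $h_m=\nu_m/\pi_m$. Since $\nu_j-\pi_j=\sum_i\pi_i\pi_j(h_j-h_i)$,

$$d_{\rm TV}(\nu,\pi)\le\sum_{i<j}\pi_i\pi_j|h_j-h_i|\le\sum_{m\ge1}|h_m-h_{m-1}|\sum_{i<m\le j}\pi_i\pi_j.$$

The ratio $\pi_l/\pi_{l-1}=\lambda/l$ decreases in $l$, so $\pi_i\pi_j\le\pi_m\pi_{i+j-m}$ whenever $i<m\le j$. Summing over $j$, and then over the $m$ values of $i$, bounds the inner sum by $m\pi_m$. Finally, (1) gives $m\pi_m|h_m-h_{m-1}|=|m\nu_m-\lambda\nu_{m-1}|$. □
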